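\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dcup}{\ \dot{\cup}\ }

\title{Partial Fractions and the Abreu--Hernandes Theorem\\ on Semiroots of Plane Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
2020 Mathematics Subject Classification: 14H20 (primary), 32S10 (secondary)

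keywords: Plane branches, Semiroots, Values of differentials, Tjurina number.
\end{center}

\begin{abstract}
A theorem of Abreu and Hernandes produces values of differentials of a plane branch $C$ from those of a semiroot $C_k=\{f_k=0\}$, and so bounds the Tjurina number of $C$. We give a short, elementary proof. To find the value on $C$ of a $1$-form $\omega$ reduced modulo $f_k$, we expand $\omega/f_k$ in partial fractions and read off the leading term. We also recover the consequences of the theorem, among them the equality $\tau=\mu-\mu_{g-1}$ for every branch whose semigroup $\langle v_0,\ldots,v_g\rangle$ satisfies $\gcd(v_0,\ldots,v_{g-1})=2$.
\end{abstract}

\section{Introduction}

Let $C_f$ be the singular plane branch defined by an irreducible series $f\in\C\{x,y\}$. The orders of functions along $C_f$ form the value semigroup $\Gamma_f=\langle v_0,\ldots,v_g\rangle$. It encodes the topology of the branch, and its conductor is the Milnor number $\mu_f$.

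The values of $1$-forms along $C_f$ form a set $\Lambda_f$ that depends on the analytic type. This set underlies the classification of branches by Hefez and Hernandes \cite{HH}, and it gives the Tjurina number through Berger's formula $\tau_f=\mu_f-\sharp(\Lambda_f\setminus\Gamma_f)$.

Put $e_i=\gcd(v_0,\ldots,v_i)$ and $n_i=e_{i-1}/e_i$. For $0\le k<g$, a $k$-semiroot $f_k$ of $f$ defines a simpler branch $C_k$ approximating $C_f$, with invariants $\Gamma_k,\Lambda_k,\mu_k,\tau_k$. The main theorem of Abreu and Hernandes \cite[Theorem 4.8]{AH} builds an explicit subset of $\Lambda_f\setminus\Gamma_f$ from $\Gamma_f$ and the analytic data of $C_k$. Counting its elements gives
$$\tau_f\le\mu_f-\mu_k-e_{k+1}(n_{k+1}-2)\tau_k .$$
They also show that this subset exhausts $\Lambda_f\setminus\Gamma_f$ below $v_{k+1}$, and that it is the whole set when $k=g-1$ and $n_g=2$. In that case $\tau_f=\mu_f-\mu_{g-1}$, which Luengo and Pfister \cite{LP} had proved for $g=2$.

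The proof in \cite{AH} goes through the Jacobian ideal. It studies the equations $Af_y+Bf_x=Mf$ and $Af_y+Bf_x=H$ with the magic matrices of Brian\c con, Maisonobe and Torrelli \cite{BMT}. It then uses results of Yavorski and of Pol \cite{Pol} to find the values of the ideal $(\langle f_x,f_y\rangle:f)$, and transfers leading coefficients from $C_k$ to $C_f$ case by case. Almir\'on and Hernandes \cite{AlH} adapted these ideas to curves with two branches. Abreu \cite{Ab} recently used the results of \cite{AH} to study the passage from $C_1$ to $C_f$ in detail, including a direct binomial computation of leading terms for $k=1$. We know of no other proof of the general theorem.

Our purpose is to give a proof that needs none of this machinery. It rests on the formula
\begin{equation}\label{intro}
\nu_f(\omega)=\min\{e_k\nu_k(\omega),\ \beta_{k+1}+e_k\nu_k(B)\},
\end{equation}
valid for every $\omega=A\,dx+B\,dy$ whose coefficients have smaller degree in $y$ than $f_k$. Here $\nu_f,\nu_k$ are the values on $C_f,C_k$, and $\beta_{k+1}$ is a characteristic exponent of $C_f$. For a slightly smaller space of forms, (\ref{intro}) amounts to Proposition 4.1 and Lemma 4.3 of \cite{AH}, the technical core of that paper; the notation as a minimum appears in \cite{Ab}. What is new here is the derivation: the partial fraction expansion of $\omega/f_k$ splits into two sums, and each gives one term of the minimum.

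Section 2 lists the classical facts that we use, and Section 3 proves (\ref{intro}). In Section 4 we deduce the main theorem (Theorem \ref{main}) by linear algebra. Section 5 treats the values below $v_{k+1}$ and the case $n_g=2$. No result of \cite{AH}, \cite{BMT} or \cite{Pol} is assumed.

\section{Branches and their semiroots}

We write $\N=\{0,1,\ldots\}$ and $\N^*=\N\setminus\{0\}$. Choose coordinates so that $f\in\C\{x\}[y]$ is a Weierstrass polynomial whose degree $n$ is its multiplicity. Let $(t^n,\varphi(t))$ be a primitive parametrization, with characteristic exponents $n=\beta_0<\cdots<\beta_g$. Then $e_i=\gcd(\beta_0,\ldots,\beta_i)$ and $e_i\nmid\beta_{i+1}$.

The value of a function $P$ is $\nu_f(P)=\ord_tP(t^n,\varphi(t))$. If a meromorphic $1$-form $\omega$ pulls back to $w(t)\frac{dt}{t}$, its value is $\nu_f(\omega)=\ord_tw$. The finite values of $\C\{x,y\}$ form $\Gamma_f$, with minimal generators $v_0<\cdots<v_g$. Those of $\Omega^1=\C\{x,y\}dx+\C\{x,y\}dy$ form $\Lambda_f$. Clearly $\Gamma_f\setminus\{0\}\subseteq\Lambda_f\subseteq\N^*$ and $\Gamma_f+\Lambda_f\subseteq\Lambda_f$.

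A {\it $k$-semiroot} of $f$, for $0\le k<g$, is a monic polynomial $f_k\in\C\{x\}[y]$ of degree $n/e_k$ with $\nu_f(f_k)=v_{k+1}$. We use three classical facts.

\begin{itemize}
\item[(F1)] Every integer has a unique expression $\sum_{i=0}^gs_iv_i$ with $s_0\in\Z$ and $0\le s_i<n_i$ for $i\ge1$. It lies in $\Gamma_f$ exactly when $s_0\ge0$ (see \cite[Lemma 7.1]{Hefez}).

\item[(F2)] The conductor of $\Gamma_f$ is $\mu_f=2\sharp(\N\setminus\Gamma_f)=\nu_f(f_y)-n+1$ (see \cite[Section 7]{Hefez}), and $\tau_f=\mu_f-\sharp(\Lambda_f\setminus\Gamma_f)$ (see \cite{Berger}).

\item[(F3)] A $k$-semiroot is an irreducible Weierstrass polynomial. Its branch $C_k$ has characteristic exponents $\beta_0/e_k,\ldots,\beta_k/e_k$, semigroup $\Gamma_k=\langle v_0/e_k,\ldots,v_k/e_k\rangle$, and a primitive parametrization $(u^{n/e_k},\psi(u))$ with $\ord_t(\varphi(t)-\psi(t^{e_k}))=\beta_{k+1}$ (see \cite[Sections 5 and 6]{PP}).
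\end{itemize}

Facts (F1) and (F2) also apply to $C_k$. This includes the smooth branch $C_0$, for which $\Gamma_0=\N$, $\Lambda_0=\N^*$ and $\mu_0=\tau_0=0$.

From now on we fix $0\le k<g$ and a $k$-semiroot, and we abbreviate
$$h=f_k,\qquad e=e_k,\qquad m=n/e,\qquad \beta=\beta_{k+1},\qquad v=v_{k+1}.$$
Let $\Sigma$ be the set of sums $\sum_{i=k+1}^gs_iv_i$ with $0\le s_i<n_i$. By (F1) for $C_f$ and $C_k$, these $e$ sums are pairwise incongruent modulo $e$, and
\begin{equation}\label{member}
\sigma+ea\in\Gamma_f\iff a\in\Gamma_k\qquad(\sigma\in\Sigma,\ a\in\Z).
\end{equation}

Put $x=u^m$. The field $K=\C\{u\}[u^{-1}]$ is a Galois extension of $F=\C\{x\}[x^{-1}]$. Its group $G$ consists of the $m$-th roots of unity, acting by $w_\zeta(u)=w(\zeta u)$, and $h=\prod_{\zeta\in G}(y-\psi_\zeta)$. Set
$$\kappa_\zeta=\ord_t\big(\varphi(t)-\psi_\zeta(t^e)\big).$$
For $\zeta\ne1$, the order of $\psi-\psi_\zeta$ is a characteristic exponent of $C_k$. So (F3) gives
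\begin{equation}\label{contact}
\kappa_1=\beta,\qquad \kappa_\zeta=e\cdot\ord_u(\psi-\psi_\zeta)<\beta\quad(\zeta\ne1).
\end{equation}
The sum of these orders is $\nu_f(h)=v$. Hence, using (F2) for $C_k$,
\begin{equation}\label{v}
v=\beta+e\nu_k(h_y)>e(\mu_k-1).
\end{equation}

\section{Values of differential forms on $C_f$}

For a function $P$ we write $\bar P=P(u^m,\psi(u))$. For $\omega=A\,dx+B\,dy$ we denote the pullback to $C_k$ by $\bar\omega\,\frac{du}{u}$. Thus $\nu_k(\omega)=\ord_u\bar\omega$, and
\begin{equation}\label{pull}
\bar\omega=mx\,(\bar A+p\bar B),\qquad\mbox{where } p=d\psi/dx\in K.
\end{equation}
Let
$$\cP=\{P\in\C\{x\}[y];\ \deg_yP<m\},\qquad \cE=\cP\,dx+\cP\,dy .$$
Weierstrass division by $h$ shows that $P\mapsto\bar P$ is a bijection from $\cP$ onto the local ring $\cO_k=\C\{x\}[\psi]$ of $C_k$, and that $\Omega^1=\cE\oplus h\Omega^1$. Replacing $\omega$ by its component in $\cE$ changes neither $\bar\omega$ nor $\bar B$.

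The roots of $h$ are simple, so every $P\in F[y]$ of degree less than $m$ has the partial fraction expansion
\begin{equation}\label{pf}
\frac Ph=\sum_{\zeta\in G}\frac{(\bar P/\bar h_y)_\zeta}{y-\psi_\zeta}.
\end{equation}

\begin{proposition}\label{key}
Every $\omega=A\,dx+B\,dy\in\cE$ satisfies
$$\nu_f(\omega)=\min\{e\nu_k(\omega),\ \beta+e\nu_k(B)\}.$$
\end{proposition}

\begin{proof}
Put $a=\bar\omega/\bar h_y$ and $b=\bar B/\bar h_y$. Apply (\ref{pf}) to $A$ and $B$, and write $dy=d\psi_\zeta+d(y-\psi_\zeta)$ in the term indexed by $\zeta$. Since $\bar A_\zeta\,dx+\bar B_\zeta\,d\psi_\zeta=\bar\omega_\zeta\frac{du}u$, we get
\begin{equation}\label{split}
\frac\omega h=\sum_{\zeta\in G}\frac{a_\zeta}{y-\psi_\zeta}\,\frac{du}u\ +\ \sum_{\zeta\in G}b_\zeta\,\frac{d(y-\psi_\zeta)}{y-\psi_\zeta}.
\end{equation}
We pull this back to $C_f$ by setting $u=t^e$ and $y=\varphi(t)$.

All the $a_\zeta$ have the same order. By (\ref{contact}) the term $\zeta=1$ dominates the first sum, which therefore has value $e\cdot\ord_ua-\beta$ (infinite if $a=0$).

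The second sum has value $e\cdot\ord_ub$. This is clear if $b=0$. If $b=cu^r+\cdots$ with $c\neq0$, the sum equals
$$\Big(c\sum_{\zeta\in G}\kappa_\zeta\zeta^r\cdot t^{er}+\cdots\Big)\frac{dt}t,$$
so we must check that $\sum\kappa_\zeta\zeta^r\ne0$. For $1\le j\le\beta$, the set $G_j=\{\zeta;\ \kappa_\zeta\ge j\}$ is the stabilizer of the part of $\psi$ of degree less than $j/e$. It is thus a subgroup of $G$, and $\sum_{\zeta\in G_j}\zeta^r$ is either $0$ or $\sharp G_j$. As $G_\beta=\{1\}$,
$$\sum_{\zeta\in G}\kappa_\zeta\zeta^r=\sum_{j=1}^{\beta}\ \sum_{\zeta\in G_j}\zeta^r\ \ge\ 1 .$$

The leading terms of the two sums in (\ref{split}) cannot cancel, because $e\nmid\beta$. Hence $\nu_f(\omega)-v=\min\{e\cdot\ord_ua-\beta,\ e\cdot\ord_ub\}$. Adding $v=\beta+e\nu_k(h_y)$ gives the formula.
\end{proof}

\begin{remark}\rm
Interpolation at the Puiseux roots is also the starting point of \cite{BMT}, and a related sum over roots of unity is evaluated in \cite[Proposition 3.7]{AH}. There these tools serve to solve equations in the Jacobian ideal of one curve. Here we interpolate the form itself on $C_k$ and evaluate it on $C_f$, so there is no equation to solve.
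\end{remark}

\section{From the invariants of $C_k$ to those of $C_f$}

We now determine the set $\nu_f(\cE)$ of finite values of forms in $\cE$. Let
$$\cL=\{\omega\in\cE;\ \bar\omega=0\}.$$
These are the forms of $\cE$ for which $\omega/h$ is logarithmic along $C_k$, with residue $\bar B/\bar h_y$.

\subsection{Case: $\omega\in\cL$}

The orders of logarithmic residues were determined by Pol \cite[Corollary 3.32]{Pol}. We reprove what we need by Euler's classical trace argument (compare \cite[Chapter III, \S6]{Serre}).

\begin{proposition}\label{log}
We have $\nu_f(\cL)=\{v-e\delta;\ \delta\in\Z\setminus\Lambda_k\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{key} and (\ref{v}), a form in $\cL$ with residue $b$ has value $v+e\cdot\ord_ub$. So we must show that $-\delta$ is the order of a residue if and only if $\delta\notin\Lambda_k$.

Write $[w]$ for the constant term of $w\in K$. The trace $\Tr w=\sum_\zeta w_\zeta$ lies in $\C\{x\}$ exactly when $[x^jw]=0$ for all $j\ge1$. Any $b\in K$ equals $\bar P/\bar h_y$ for a unique $P\in F[y]$ of degree less than $m$, and expanding (\ref{pf}) in powers of $y^{-1}$ gives $P/h=\sum_{i\ge0}\Tr(b\psi^i)y^{-i-1}$. As $h$ is monic, $P\in\cP$ if and only if all these traces lie in $\C\{x\}$. In other words,
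$$b\bar h_y\in\cO_k\iff[bxw]=0\ \mbox{ for all } w\in\cO_k .$$
By (\ref{pull}), $b$ is the residue of a form in $\cL$ if and only if both $b\bar h_y$ and $pb\bar h_y$ lie in $\cO_k$. This is therefore equivalent to
\begin{equation}\label{perp}
[bw]=0\ \mbox{ for all } w\in W:=x\cO_k+xp\,\cO_k=\{\bar\omega;\ \omega\in\Omega^1\}.
\end{equation}

If $b$ satisfies (\ref{perp}) and has order $-\delta$, then $W$ has no element of order $\delta$, that is, $\delta\notin\Lambda_k$. Conversely, let $\delta\notin\Lambda_k$. If $\delta\le0$, then $b=u^{-\delta}$ satisfies (\ref{perp}). If $\delta>0$, then $u^\delta\notin W+u^{\delta+1}\C\{u\}$. Choose a linear form $\ell$ on $\C\{u\}$ that vanishes on this subspace but not on $u^\delta$. Then $b=\sum_{i=0}^\delta\ell(u^i)u^{-i}$ has order $-\delta$, and $[bw]=\ell(w)=0$ for $w\in W$.
\end{proof}

\subsection{Case: $\omega\in\cE\setminus\cL$}

As in \cite{AH}, we use Delorme's function \cite{Delorme}
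$$\Theta_k(\delta)=\sup\{\nu_k(B);\ A\,dx+B\,dy\in\Omega^1,\ \nu_k(A\,dx+B\,dy)=\delta\}\qquad(\delta\in\Lambda_k),$$
and we put $\rho_k(\delta)=\min\{e\delta,\ \beta+e\Theta_k(\delta)\}$. Since $e\nmid\beta$, the set $\Lambda_k\setminus\Gamma_k$ is the disjoint union of
\begin{align*}
L_k^1&=\{\delta\in\Lambda_k\setminus\Gamma_k;\ e(\delta-\Theta_k(\delta))<\beta\},&&\mbox{where }\rho_k(\delta)=e\delta,\\
L_k^2&=\{\delta\in\Lambda_k\setminus\Gamma_k;\ e(\delta-\Theta_k(\delta))>\beta\},&&\mbox{where }\rho_k(\delta)=\beta+e\Theta_k(\delta).
\end{align*}
Thus $\rho_k$ extends to all of $\Lambda_k$ the map of the same name in \cite{AH}. The supremum defining $\Theta_k$ may be taken over $\cE$, so Proposition \ref{key} gives
\begin{equation}\label{rho}
\rho_k(\delta)=\max\{\nu_f(\omega);\ \omega\in\cE,\ \nu_k(\omega)=\delta\}.
\end{equation}
The next proof is a symmetric version of the cancellation argument used in \cite{AH} for the injectivity of $\Theta_k$ on $\Lambda_k\setminus\Gamma_k$.

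\begin{proposition}\label{match}
The map $\rho_k$ is a bijection from $\Lambda_k$ onto $\nu_f(\cE)\setminus\nu_f(\cL)$.
\end{proposition}

\begin{proof}
Let $\omega\in\cE$ have finite values $\nu_k(\omega)=\delta$ and $\nu_f(\omega)=\lambda$. Suppose that $\eta\in\cE$ has the same value as $\omega$ on one of the two branches and a larger value on the other. For a suitable $c\in\C$, the form $\omega-c\eta$ then has the same property with the branches exchanged. So $\omega$ maximizes $\nu_f$ for fixed $\nu_k$ exactly when it maximizes $\nu_k$ for fixed $\nu_f$. By (\ref{rho}),
$$\lambda=\rho_k(\delta)\iff\delta=\max\{\nu_k(\eta);\ \eta\in\cE,\ \nu_f(\eta)=\lambda\}.$$
Hence $\rho_k$ is injective, and its image consists of those $\lambda\in\nu_f(\cE)$ for which $\nu_k$ has a finite bound on $\{\eta\in\cE;\ \nu_f(\eta)=\lambda\}$.

If $\lambda\in\nu_f(\cL)$ there is no such bound, as $\nu_k=\infty$ on $\cL$. Conversely, suppose that there is no bound. Since $\cO_k$ contains all series of large enough order, some $\eta\in\cE$ with $\nu_f(\eta)=\lambda$ satisfies $\bar\eta=mx^{\lambda+1}\bar P$ with $P\in\cP$. Then $\eta-x^\lambda P\,dx$ lies in $\cL$ and has value $\lambda$ on $C_f$.
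\end{proof}

\subsection{The main theorem}

Let
\begin{align*}
S&=\Big\{\sum_{i=k+1}^gs_iv_i;\ \ 0\le s_{k+1}\le n_{k+1}-2,\ \ 0\le s_i<n_i\mbox{ for } i\ge k+2\Big\},\\
T&=(\N^*\setminus\Lambda_k)\dcup\{-\alpha;\ \alpha\in\N\setminus\Gamma_k\}.
\end{align*}

\begin{theorem}[{Abreu--Hernandes \cite[Theorem 4.8]{AH}}]\label{main}
For every $0\le k<g$ and every $k$-semiroot of $f$,
$$e_kL_k^1\dcup\big(S+\rho_k(L_k^2)\big)\dcup\big(S+v_{k+1}-e_kT\big)\ \subseteq\ \Lambda_f\setminus\Gamma_f .$$
The set on the left has $\sharp L_k^1+e_{k+1}(n_{k+1}-1)(\sharp L_k^2+\tau_k)$ elements.
\end{theorem}

\begin{proof}
Since $\Z\setminus\Lambda_k=T\dcup(-\Gamma_k)$, Proposition \ref{log} reads
\begin{equation}\label{logvalues}
\nu_f(\cL)=(v-eT)\dcup(v+e\Gamma_k).
\end{equation}
The set $\rho_k(L_k^2)$ lies in $\beta+e\Z=v+e\Z$, and it is disjoint from $\nu_f(\cL)$ by Proposition \ref{match}. Therefore
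$$X:=\rho_k(L_k^2)\dcup(v-eT)\ \subseteq\ \Lambda_f\cap\big(v+e(\Z\setminus\Gamma_k)\big).$$
For $\sigma\in S$ we have $\sigma\in\Gamma_f$ and $\sigma+v\in\Sigma\setminus\{0\}$. By (\ref{member}), the translates $\sigma+X$ lie in $\Lambda_f\setminus\Gamma_f$, in pairwise distinct nonzero classes modulo $e$. Again by (\ref{member}), the set $eL_k^1=\rho_k(L_k^1)$ lies in $\Lambda_f\setminus\Gamma_f$, in the class of zero. This proves the inclusion and the disjointness.

For the count, $\rho_k$ is injective, $\sharp S=e_{k+1}(n_{k+1}-1)$, and (F2) gives $\sharp T=2\sharp(\N\setminus\Gamma_k)-\sharp(\Lambda_k\setminus\Gamma_k)=\tau_k$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 4.9 and 4.10]{AH}}]
For $0\le k<g$ we have
$$\tau_f\le\mu_f-\mu_k-e_{k+1}(n_{k+1}-2)\tau_k .$$
Consequently, $\tau_f\le\mu_f-\frac{3n_g-2}{4}\mu_{g-1}$.
\end{corollary}

\begin{proof}
By (F2), $\sharp L_k^1+\sharp L_k^2+\tau_k=\mu_k$. So the theorem gives
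$$\mu_f-\tau_f\ \ge\ \mu_k+\big(e_{k+1}(n_{k+1}-1)-1\big)\tau_k\ \ge\ \mu_k+e_{k+1}(n_{k+1}-2)\tau_k.$$
For the second assertion take $k=g-1$ and, as in \cite{AH}, insert the inequality $\tau_{g-1}\ge\frac34\mu_{g-1}$. It holds for every plane branch by \cite{AABM} or \cite{GH}, and we use it nowhere else.
\end{proof}

\begin{example}\rm
The branch $(t^6,t^9+t^{10})$ has the semigroup $\langle6,9,19\rangle$ considered in \cite{AH}, and $h=y^2-x^3$ is a $1$-semiroot. The form $\omega=2x\,dy-3y\,dx\in\cL$ has residue $u^{-1}$, and $\kappa_1=10$, $\kappa_{-1}=9$. By (\ref{split}), $\omega/h$ pulls back to $((10-9)t^{-3}+\cdots)\frac{dt}t$. Indeed, $\omega$ and $h$ pull back to $2t^{16}\frac{dt}t$ and $2t^{19}+t^{20}$. Here $T=\{1,-1\}$ and $S=\{0,19\}$, so Theorem \ref{main} gives $16,22,35,41\in\Lambda_f\setminus\Gamma_f$.
\end{example}

\section{Values below $v_{k+1}$ and branches with $n_g=2$}

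It remains to recover the two statements of \cite{AH} in which the inclusion of Theorem \ref{main} becomes an equality. The first holds for every semigroup.

\begin{proposition}[{\cite[Proposition 5.1]{AH}}]\label{below}
For $0\le k<g$ we have
$$\{\lambda\in\Lambda_f\setminus\Gamma_f;\ \lambda<v_{k+1}\}=\rho_k(\Lambda_k\setminus\Gamma_k)\dcup\{v_{k+1}-e_k\delta;\ \delta\in\N^*\setminus\Lambda_k\}.$$
\end{proposition}

\begin{proof}
By Theorem \ref{main}, the union on the right is disjoint and lies in $\Lambda_f\setminus\Gamma_f$. Its elements are less than $v$, since (\ref{v}) gives $\rho_k(\delta)\le e\delta\le e(\mu_k-1)<v$ for $\delta\in\Lambda_k\setminus\Gamma_k$.

Conversely, let $\lambda\in\Lambda_f\setminus\Gamma_f$ with $\lambda<v$. Forms in $h\Omega^1$ have value greater than $v$, so $\lambda$ belongs to $\nu_f(\cE)=\rho_k(\Lambda_k)\dcup\nu_f(\cL)$. If $\lambda\in\nu_f(\cL)$, Proposition \ref{log} places it in the second set on the right.

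It now suffices to show that $\rho_k(\delta)\in\Gamma_f$ for $\delta\in\Gamma_k\setminus\{0\}$. Take $P\in\cP$ with $\nu_k(P)=\delta$. Proposition \ref{key} applied to $P\,dx$ gives $\nu_f(P)=e\delta$. So $dP\in\cE$ has values $\delta$ on $C_k$ and $e\delta$ on $C_f$. By (\ref{rho}), $\rho_k(\delta)\ge e\delta$, and hence $\rho_k(\delta)=e\delta\in\Gamma_f$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{AH}}]
If $n_g=2$, then $\Lambda_f\setminus\Gamma_f$ equals
$$\rho_{g-1}(\Lambda_{g-1}\setminus\Gamma_{g-1})\dcup\{v_g-2\delta;\ \delta\in\N^*\setminus\Lambda_{g-1}\}\dcup\{v_g+2\delta;\ \delta\in\N\setminus\Gamma_{g-1}\}.$$
This set has $\mu_{g-1}$ elements, and so $\tau_f=\mu_f-\mu_{g-1}$.
\end{theorem}

\begin{proof}
Take $k=g-1$, so that $e=2$, $\Sigma=\{0,v\}$ and $S=\{0\}$. The displayed set is the one in Theorem \ref{main}. It lies in $\Lambda_f\setminus\Gamma_f$ and has $\sharp L_k^1+\sharp L_k^2+\tau_k=\mu_k$ elements. By Proposition \ref{below}, it contains every element of $\Lambda_f\setminus\Gamma_f$ less than $v$.

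Let $\lambda\ge v$ be an integer outside $\Gamma_f$. By (\ref{member}), $\lambda=2a$ or $\lambda=v+2a$ with $a\in\N\setminus\Gamma_k$. The first case is excluded by (\ref{v}), and in the second $\lambda$ belongs to the third set of the union.
\end{proof}

\end{document}
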